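\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{claim}{Claim}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\St{\mathcal P^1}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\hs}{hs}

\begin{document}
\title[Most symmetric metrics on homogeneous spaces]
{Homogeneous spaces whose most symmetric metrics are not homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

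\begin{abstract}
The degree of symmetry of a closed manifold is the largest dimension of the isometry group of a Riemannian metric on it. A conjecture going back to W.-Y.~Hsiang predicts that on a homogeneous space of a compact simple Lie group it is attained by the natural metric. We disprove this. For every $\varepsilon>0$ and every large odd $n$, we construct infinitely many tori $H\subset \SU(n)$ such that $\SU(n)/H$ has degree of symmetry greater than $(2-\varepsilon)\dim\SU(n)$, while the isometry group of every homogeneous metric on it has dimension less than $(1+\varepsilon)\dim\SU(n)$. The main tool is a criterion, in terms of rational equivariant cohomology, for two torus actions to be smoothly conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold. Its degree of symmetry $\ds(M)$ is the largest dimension of a compact Lie group acting smoothly and effectively on $M$. Equivalently, it is the largest dimension of the isometry group of a Riemannian metric on $M$, and a metric attaining it is called most symmetric. When some compact Lie group is transitive on $M$, we write $\hs(M)$ for the same maximum taken over transitive actions, that is, over homogeneous metrics.

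Let $G$ be a compact connected simple Lie group and $H$ a proper closed connected subgroup. The Killing form defines the natural metric on $G/H$. This metric is invariant under $G\times N_G(H)/H$, so
\begin{equation}\label{eq:chain}
\ds(G/H)\ \ge\ \hs(G/H)\ \ge\ \dim G+\dim N_G(H)/H.
\end{equation}
The second inequality can be strict because one manifold may have several homogeneous presentations, as in $G_2/\SU(3)=\SO(7)/\SO(6)$. See \cite{On} for the theory of such coincidences.

The expectation that the natural metric is most symmetric goes back to W.-Y.~Hsiang (\cite{Hs67}, see also \cite{Hs75}), and we call it Hsiang's conjecture. Whichever presentation is used to define it, the natural metric is homogeneous. The weakest form of the conjecture is therefore
\begin{equation}\label{eq:conj}
\ds(G/H)=\hs(G/H).
\end{equation}
This is classical for spheres. Hsiang \cite{Hs67} treated Stiefel manifolds of $2$-frames, and Hauschild \cite{Ha} proved that $\ds(G/T)=\dim G$ for a maximal torus $T$.

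We prove that \eqref{eq:conj} fails for tori of smaller rank, by a factor approaching $2$.

\begin{theorem}\label{theo:main}
For every $\varepsilon>0$ there is an integer $k$ with the following property. For every sufficiently large odd $n$, there are $k$-dimensional tori $H\subset\SU(n)$, with quotients $M=\SU(n)/H$ of infinitely many homotopy types, such that
\begin{enumerate}
\item $\ds(M)>(2-\varepsilon)\dim\SU(n)$, and
\item $\hs(M')<(1+\varepsilon)\dim\SU(n)$ for every homogeneous space $M'$ of a compact Lie group which is homotopy equivalent to $M$.
\end{enumerate}
In particular, if $\varepsilon\le 1/2$, then no most symmetric metric on $M$ is homogeneous.
\end{theorem}

\begin{remark}
(1) One can take $k=j+1$ for any integer $j\ge2$ with $j>4/\varepsilon$. The estimates in the proof show that tori of dimension $6$ already violate \eqref{eq:conj}.

(2) Diffeomorphisms between quotients by inequivalent torus actions are familiar from the work of Wang and Ziller \cite{WZ} and of Kreck and Stolz \cite{KS}. Those diffeomorphisms identify homogeneous spaces with each other, so they do not contradict \eqref{eq:conj}. We know of no earlier counterexample to \eqref{eq:conj} with $G$ simple.

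(3) Our manifolds are simply connected and have Euler characteristic zero. We make no claim about symmetric spaces or spaces of positive Euler characteristic.
\end{remark}

To prove (1), we show that the action of $H$ on $\SU(n)$ by right translations is smoothly conjugate to an action by left and right translations whose number of nonzero weights is bounded independently of $n$. The latter action commutes with a large subgroup of $\SU(n)\times\SU(n)$. We pass from one action to the other in two steps. First we add weights on both sides, using Hilbert's identity for powers of a sum of squares. Then we use the new weights on the right to absorb almost all of the old ones.

To prove (2), we show by means of Steenrod operations that $M'=\SU(n)/H'$ for a torus $H'$, with $\SU(n)$ normal in the given transitive group up to covering. The cohomology ring determines the second and fourth moments of the weights of $H'$ on a subspace of codimension two. These moments force all weights to have small multiplicity, so $H'$ has a small centralizer. As in \cite{Ha}, the definiteness of the quadratic relation in cohomology is important here.

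Both steps in the proof of (1) are instances of a general criterion. For a homomorphism $\rho$ defined on a torus, let $\rho^N$ denote $h\mapsto\rho(h)^N$.

\begin{theorem}\label{theo:conj}
Let $H$ be a torus, $C$ a compact connected Lie group, and $K$ a compact simply connected Lie group with maximal torus $T$. Suppose that $\Gamma=H\times C\times K$ acts smoothly on a closed manifold $Y$ with finite stabilizers. Then there is an integer $N\ge1$ with the following property. Let $\sigma\colon H\to C$ and $\rho,\rho'\colon H\to T$ be homomorphisms such that
\[
\rho^*P-\rho'^*P\in\ker\bigl(H^*(BH;\Q)\to H^*_\Gamma(Y;\Q)\bigr)\quad\text{for all } P\in H^*(BK;\Q).
\]
Then the actions of $H$ on $Y$ through $(\mathrm{id},\sigma,\rho^N)$ and through $(\mathrm{id},\sigma,\rho'^N)$ are conjugate by a diffeomorphism of $Y$.
\end{theorem}

It is essential for us that $N$ does not depend on $\sigma,\rho,\rho'$.

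Section~\ref{sect:conj} contains the proof of Theorem~\ref{theo:conj}. In Section~\ref{sect:quot} we construct the manifolds and establish the two parts of Theorem~\ref{theo:main} in turn. Section~\ref{sect:small} gives a $24$-dimensional example, with both $G$ and $H$ simple, in which the two ends of \eqref{eq:chain} differ.

\section{Conjugacy of torus actions}\label{sect:conj}

\subsection{Bundles with the same rational characteristic classes}
For a principal $T$-bundle $\xi$, let $N\xi$ be the bundle induced by $t\mapsto t^N$, and let $\xi_K$ be the extension of $\xi$ to $K$. The next proof kills torsion obstructions by self-maps, a device from the theory of $p$-universal spaces (see \cite{BMSS}).

\begin{lemma}\label{lemm:bundle}
Let $K$ and $T$ be as in Theorem~\ref{theo:conj} and let $X$ be a finite CW complex. There is $N\ge1$ such that $(N\xi)_K\cong(N\xi')_K$ for all principal $T$-bundles $\xi,\xi'$ over $X$ for which $\xi_K$ and $\xi'_K$ have the same rational characteristic classes.
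\end{lemma}

\begin{proof}
Choose classes $P_i\in H^{2d_i}(BK;\Z)$ which are polynomial generators of $H^*(BK;\Q)$, and an integer $e\ge1$ which annihilates the torsion of $H^*(X;\Z)$. Put $Z=BT\times BT$ and
\[
\delta_i=e(P_i\otimes1-1\otimes P_i)\in H^{2d_i}(Z;\Z).
\]
Let $\pi\colon F\to Z$ be the homotopy fiber of $(\delta_i)\colon Z\to\prod_iK(\Z,2d_i)$. For every pair $(\xi,\xi')$ as in the statement, the classifying map $X\to Z$ lifts to $F$.

Let $[m]\colon Z\to Z$ be induced by the $m$-th power map. Since $[m]^*\delta_i=m^{d_i}\delta_i$, it is covered by a map $\varphi_m\colon F\to F$ which is multiplication by $m^{d_i}$ on the factor $K(\Z,2d_i-1)$ of the fiber.

\begin{claim}
If $\Pi$ is a finitely generated abelian group and $a>0$, then every torsion class in $H^a(F;\Pi)$ is killed by a composite of maps $\varphi_m$.
\end{claim}

Indeed, for a prime $p$ the map $\varphi_p$ induces zero on the reduced mod $p$ cohomology of the base and of the fiber. Hence it strictly raises the Serre filtration of $H^a(F;\F_p)$ and is nilpotent there. By the coefficient sequences it is nilpotent on every $H^a(F;\Z/p^b)$ with $a>0$. It is then also nilpotent on the $p$-torsion of $H^a(F;\Z)$, which consists of Bocksteins. Treating one prime at a time gives the claim.

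Let $E\to Z$ be the bundle of isomorphisms between the two universal $K$-bundles. It has fiber $K$ and is the homotopy pullback of the diagonal $BK\to BK\times BK$. Both $E$ and $Z$ are simply connected, so there is a Moore--Postnikov tower of principal fibrations
\[
E\to\cdots\to E_a\to E_{a-1}\to\cdots\to E_1=Z
\]
with $k$-invariants $k_a\in H^{a+1}(E_{a-1};\pi_a(K))$. Rationally $BK$ is $\prod_iK(\Q,2d_i)$, and so $E\to Z$ is rationally the principal fibration defined by the $\delta_i$. Thus each rationalized $k_a$ is pulled back from $Z$, and its components are linear combinations of the $\delta_i$.

Suppose that $[N]\circ\pi$ has a lift $F\to E_{a-1}$ for some $N$. The $\delta_i$ pull back to zero under $[N]\circ\pi$, so the pullback of $k_a$ is a torsion class. By the claim it becomes zero after precomposition with suitable maps $\varphi_m$. Hence $[N']\circ\pi$ lifts to $E_a$ for a multiple $N'$ of $N$. By induction we find $N$ such that $[N]\circ\pi$ lifts to $E_a$ for some $a>\dim X$. The classifying map of $(N\xi,N\xi')$ then lifts to $E_a$, and therefore to $E$. This $N$ does not depend on $(\xi,\xi')$.
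\end{proof}

\subsection{Proof of Theorem~\ref{theo:conj}}
There are finitely many orbit types, so some integer $\nu\ge1$ is divisible by the orders of all stabilizers. Let $\Gamma_0$ be the kernel of the surjection
\[
\chi\colon\Gamma\to H,\qquad \chi(h,c,k)=h^\nu .
\]
It contains all stabilizers. Hence $Y/\Gamma_0\to X:=Y/\Gamma$ is a principal $H$-bundle $\eta$. The space $X$ is a finite CW complex by \cite{Il}. Since the stabilizers are finite, $H^*(X;\Q)\cong H^*_\Gamma(Y;\Q)$, and under this isomorphism the characteristic homomorphism of $\eta$ is induced by $\chi$. In degree $2d$ it is $\nu^d$ times the homomorphism in the statement.

Let $N'$ be the integer given by Lemma~\ref{lemm:bundle} and put $N=\nu N'$. The lemma applies to $\xi=\rho_*\eta$ and $\xi'=\rho'_*\eta$. An isomorphism $(N'\xi)_K\cong(N'\xi')_K$ amounts to a continuous map $f\colon Y\to K$ such that
\begin{equation}\label{eq:f}
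f((h,c,k)y)=\rho'(h)^Nf(y)\rho(h)^{-N}\qquad\text{for }(h,c,k)\in\Gamma,\ y\in Y.
\end{equation}
This says that $f$ is equivariant for a smooth $\Gamma$-action on $K$, so we may take $f$ smooth (\cite[Chapter VI, Theorem 4.2]{Br}).

Define $\Phi(y)=(1,1,f(y))y$. By \eqref{eq:f}, $f$ is constant on $K$-orbits. Therefore $\Phi$ is a diffeomorphism, with inverse $y\mapsto(1,1,f(y)^{-1})y$. Using \eqref{eq:f} again, we obtain
\[
\Phi\bigl((h,\sigma(h),\rho(h)^N)y\bigr)=\bigl(h,\sigma(h),\rho'(h)^Nf(y)\bigr)y=(h,\sigma(h),\rho'(h)^N)\Phi(y).
\]
Thus $\Phi$ is the required conjugacy. \qed

\subsection{Two-sided actions on $\SU(n)$}
We identify a representation $V$ of a compact connected group with its multiset of weights, which are integral linear forms on the Lie algebra of a maximal torus. We write $\psi_i(V)$ for the sum of the $i$-th powers of the weights, and $\langle\ell\rangle$ for the pair of weights $\{\ell,-\ell\}$. A representation with trivial determinant and of dimension at most $n$ is regarded as a homomorphism to $\SU(n)$ by adding trivial summands.

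For two such representations $L,R$ of $\Gamma$, let $(L\,|\,R)$ denote the action
\[
\gamma\cdot g=L(\gamma)\,g\,R(\gamma)^{-1}\qquad(\gamma\in\Gamma,\ g\in\SU(n)).
\]
Its conjugacy class depends only on the isomorphism classes of $L$ and $R$. The following facts are standard for biquotients (cf.\ \cite{Es}).

\begin{lemma}\label{lemm:two-sided}
For the action $(L\,|\,R)$ the following hold.
\begin{enumerate}
\item $\psi_i(L)=\psi_i(R)$ in $H^*_\Gamma(\SU(n);\Q)$ for every $i\ge1$.
\item All stabilizers are finite, provided that $0$ is the only vector at which the $n$ weights of $L$ and the $n$ weights of $R$ take the same multiset of values.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(g,v)\mapsto(g,gv)$ is an isomorphism between the equivariant vector bundles $\SU(n)\times R$ and $\SU(n)\times L$. This gives (1). If $\gamma$ fixes a point, then $L(\gamma)$ and $R(\gamma)$ are conjugate. This gives (2), since every one-parameter subgroup is conjugate into the maximal torus.
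\end{proof}

\begin{example}
Let $n\ge16$ and $t=\lfloor(n-3)/2\rfloor$. Let $y$ be the basic weight of $H=S^1$ and $V$ the standard representation of $K=\Sp(t)$. The action $(0\,|\,\{y,y,-2y\}+V)$ of $H\times K$ is free, and Lemma~\ref{lemm:two-sided} with $i=3$ gives $y^3=0$. So the hypothesis of Theorem~\ref{theo:conj} holds as soon as $\rho,\rho'\in\Z^t$ have the same length. Take $\rho=(1,2,\dots,t)$. By the four square theorem we can take $\rho'$ with at most four nonzero entries.

For infinitely many $N\ge3$ we obtain a circle $H\subset\SU(n)$, with nonzero weights $1,1,-2,\pm N,\dots,\pm tN$, for which the right end of \eqref{eq:chain} is $n^2+n-1$, whereas $\hs(\SU(n)/H)\ge n^2+(n-11)^2-2$. Thus the natural metric of a given presentation can be far from most symmetric. Here the better metric is still homogeneous. Ruling this out is the task of the next section.
\end{example}

\section{Torus quotients of $\SU(n)$}\label{sect:quot}

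\subsection{Three lemmas on power sums}
The first lemma is a form of Hilbert's identity \cite{Hi}, with the usual convexity proof. The second is the finite difference argument from the easier Waring problem \cite{Wr}.

\begin{lemma}\label{lemm:Hilbert}
For $\kappa\ge2$ and $D\ge1$ there is a finite list of integral linear forms $\ell_1,\dots,\ell_g$ in $x_1,\dots,x_\kappa$ such that
\[
\sum_{b=1}^g\ell_b^{2i}\in\Q\cdot(x_1^2+\dots+x_\kappa^2)^i\qquad(1\le i\le D),
\]
and such that $\ell_b=cx_b$ for $b\le\kappa$, where $c$ is a positive integer.
\end{lemma}

\begin{proof}
The average of the forms $(v\cdot x)^{2D}$ over all unit vectors $v$ is a rational multiple of $|x|^{2D}$. It lies in the relative interior of the convex hull of these forms. Rational points are dense in the sphere, so it is a convex combination of finitely many of the forms with $v$ rational, and the coefficients can be chosen rational. Repeating vectors, we get a nonempty list of rational unit vectors with $\sum_v(v\cdot x)^{2D}\in\Q\,|x|^{2D}$. Applying the Laplacian gives the same statement for all smaller even exponents.

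A rational orthogonal transformation carries the first vector of the list to any prescribed coordinate vector. We concatenate the $\kappa$ transformed lists, multiply by a common denominator $c$, and reorder.
\end{proof}

\begin{lemma}\label{lemm:Prouhet}
Let $D\ge1$ and $s=2^{2D}-1$. For every $m\in\Q$ there are $u_1,\dots,u_s,v_1,\dots,v_s\in\Q$ with $\sum_av_a^i=m+\sum_au_a^i$ for $1\le i\le2D$.
\end{lemma}

\begin{proof}
For $t\in\Q$ and $e\ge1$, the $e$-th finite difference
\[
\sum_{\epsilon\in\{0,1\}^e}(-1)^{e-\epsilon_1-\dots-\epsilon_e}(t\epsilon_1+\epsilon_2+\dots+\epsilon_e)^i
\]
equals $0$ for $i<e$ and $e!\,t$ for $i=e$. It has $2^{e-1}$ terms of each sign. Adding one such sum for each $e=1,\dots,2D$, we can solve the equations one after another.
\end{proof}

\begin{lemma}\label{lemm:nil}
Let $J\subset\Q[y_1,\dots,y_{2j}]$ be the ideal generated by the forms $\sum_{i}2^iy_i^e$ with $e\ge5$ odd. There is $D\ge1$ such that $J$ contains all forms of degree at least $2D$.
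\end{lemma}

\begin{proof}
Suppose that $y\in\C^{2j}$ is a nonzero common zero. Let $a_1^2,\dots,a_l^2$ be the distinct nonzero values of the $y_i^2$. The equations read $\sum_b\mu_ba_b^e=0$, where each $\mu_b$ is a nonempty signed sum of distinct powers of $2$ and hence is nonzero. This contradicts the nonvanishing of the Vandermonde determinant of the $a_b^2$. The lemma follows from the Nullstellensatz.
\end{proof}

\subsection{The manifolds $M_N$}
Fix $j\ge2$. Let $H$ be a torus with basis of weights $z,y_1,\dots,y_j$, and $W$ a torus with basis of weights $y_{j+1},\dots,y_{2j}$. For a weight $\ell$ put
\[
\Omega(\ell)=\{\ell,\,5\ell,\,9\ell,\,-7\ell,\,-8\ell\}.
\]
Then $\psi_1(\Omega(\ell))=\psi_3(\Omega(\ell))=0$. For odd $e\ge5$ we have $9^e>7^e+8^e$, so $\psi_e(\Omega(\ell))$ is a nonzero multiple of $\ell^e$. Define a representation of $H\times W$ by
\[
U=\langle z\rangle+\sum_{i=1}^{2j}2^i\,\Omega(y_i),
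\]
where $2^i$ is a multiplicity. Its odd power sums generate the ideal $J$ of Lemma~\ref{lemm:nil}.

Take $D$ from Lemma~\ref{lemm:nil} and $s$ from Lemma~\ref{lemm:Prouhet}. Take $\ell_1,\dots,\ell_g$ and $c$ from Lemma~\ref{lemm:Hilbert} with $\kappa=5(2j+1)$. Put $r=sg$. Let $V_0$ be the standard representation of $K_0=\Sp(r+1)$, and set
\[
E_L=(2r+4)V_0,\qquad E_R=\Sym^2V_0,\qquad n_0=\dim U+\dim E_L.
\]
Both $E_L$ and $E_R$ are self-dual, $\dim E_R\le\dim E_L$, and
\begin{equation}\label{eq:index}
\psi_2(E_R)=(\dim V_0+2)\psi_2(V_0)=\psi_2(E_L).
\end{equation}
All of these data depend only on $j$.

Now let $n\ge n_0+2j$ and $m=\lfloor(n-n_0)/2j\rfloor$, and put
\[
\Lambda=U+m\sum_{i=1}^j\langle y_{j+i}\rangle.
\]
For $N\ge1$ let $\iota_N\colon H\to H\times W$ be the embedding given by $y_{j+i}=Ny_i$ for $1\le i\le j$. The homomorphism $\lambda_N=\Lambda\circ\iota_N\colon H\to\SU(n)$ is injective because $z,y_1,\dots,y_j$ are among its weights. We define
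\[
M_N=\SU(n)/\lambda_N(H).
\]

\subsection{A large non-transitive action}

\begin{proposition}\label{prop:compress}
There is $N_0\ge1$, depending on $j$ and $n$, such that for every positive multiple $N$ of $N_0$ the action $(0\,|\,\lambda_N)$ of $H$ is smoothly conjugate to an action $(L\,|\,R)$ in which $L$ and $R$ each have at most $n_0$ nonzero weights, counted with multiplicity.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\Gamma=(H\times W)\times K_0$ act on $\SU(n)$ by $(E_L\,|\,\Lambda+E_R)$. Both representations have dimension at most $n$. We check the condition in Lemma~\ref{lemm:two-sided}(2). If $\theta$ is the largest absolute value of a weight of $V_0$ at a given vector, then the largest absolute value is $\theta$ on the left and at least $2\theta$ on the right. Equality of the two multisets therefore forces $\theta=0$. Then all weights of $\Lambda$ vanish as well, and the vector is zero. So the stabilizers are finite. Let $N_1$ be the integer given by Theorem~\ref{theo:conj} for the torus $H\times W$, with $C$ trivial and $K=K_0$.

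By Lemma~\ref{lemm:two-sided}(1) and \eqref{eq:index}, the form
\[
\widehat q=\psi_2(\Lambda)=2z^2+\sum_{i=1}^{2j}d_iy_i^2\qquad(d_i\in\Z_{>0})
\]
vanishes in $H^*_\Gamma(\SU(n);\Q)$. So does $J$, since all summands other than $U$ are self-dual. Eliminating $z^2$ by means of $\widehat q$, we see that every form in $z,y_1,\dots,y_{2j}$ of degree greater than $2D$ vanishes there.

Each coefficient of $\widehat q$ is $1$ plus a sum of four squares. Hence $\widehat q=x_1^2+\dots+x_\kappa^2$ for weights $x_b$ of $H\times W$ with $x_i=y_i$ for $i\le j$. By substitution we regard $\ell_1,\dots,\ell_g$ as weights of $H\times W$. In particular
\begin{equation}\label{eq:axis}
\ell_i=cy_i\qquad(1\le i\le j).
\end{equation}
Let $T_0$ be the $r$-dimensional subtorus of the standard maximal torus of $K_0$ on which the last coordinate is trivial. Denote its coordinates by $\theta_{ab}$, where $1\le a\le s$ and $1\le b\le g$. For $t\in\Z^s$ define $\tau_t\colon H\times W\to T_0$ by $\theta_{ab}=t_a\ell_b$.

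The ring $H^*(BK_0;\Q)$ is generated by the classes $\psi_{2i}(V_0)$. Their pullbacks under $\tau_t$ are multiples of $\widehat q^{\,i}$ for $i\le D$, and have degree greater than $2D$ otherwise. So they all vanish in $H^*_\Gamma(\SU(n);\Q)$, and Theorem~\ref{theo:conj} applies to $\tau_t$ and the trivial homomorphism. Since $\tau_t^{N_1}=\tau_{N_1t}$, we get a conjugacy of $H\times W$-actions
\begin{equation}\label{eq:step1}
(0\,|\,\Lambda)\ \cong\ (E_L\circ\tau_t\,|\,\Lambda+E_R\circ\tau_t)\qquad\text{for all }t\in N_1\Z^s.
\end{equation}

\emph{Step 2.} The restriction of $V_0$ to $T_0$ has a zero weight. Therefore
\[
E_R|_{T_0}=E'+\sum_{a=1}^s\sum_{i=1}^j\langle\theta_{ai}\rangle,
\]
where $E'$ is self-dual and contains all the weights $2\theta_{ab}$. Let $V_1$ be the standard representation of $K_1=\Sp(j(s+m))$, and let
\[
\Gamma'=H\times(W\times T_0)\times K_1
\]
act on $\SU(n)$ by $(E_L\,|\,U+E'+V_1)$. The dimensions are the same as in Step 1. By the arguments given there, the stabilizers are finite and $J$ vanishes in $H^*_{\Gamma'}(\SU(n);\Q)$. Let $N_2$ be the integer given by Theorem~\ref{theo:conj} for the torus $H$, with $C=W\times T_0$ and $K=K_1$.

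Choose $u_a,v_a$ for our $m$ by Lemma~\ref{lemm:Prouhet}, and let $\Delta$ be a common denominator. Put $N_0=c\Delta N_1N_2$, and let $N$ be a positive multiple of $N_0$. Then $t=(Nu_a/c)_a$ lies in $N_1\Z^s$. We restrict \eqref{eq:step1} along $\iota_N$. The left side becomes $(0\,|\,\lambda_N)$. By \eqref{eq:axis}, the right side becomes the action of $H$ through a homomorphism $(\mathrm{id},\sigma,\rho^{N_2})\colon H\to\Gamma'$. Here $\sigma$ is given by $y_{j+i}=Ny_i$ and by $\tau_t\circ\iota_N$, and $\rho$ is determined by
\[
V_1\circ\rho^{N_2}=\sum_{i=1}^j\Bigl(m\langle Ny_i\rangle+\sum_{a=1}^s\langle Nu_ay_i\rangle\Bigr).
\]
Define $\rho'$ by
\[
V_1\circ\rho'^{N_2}=\sum_{i=1}^j\Bigl(m\langle 0\rangle+\sum_{a=1}^s\langle Nv_ay_i\rangle\Bigr).
\]
Both $\rho$ and $\rho'$ exist because all the displayed weights are divisible by $N_2$.

By the choice of $u_a$ and $v_a$, the pullbacks of $\psi_{2e}(V_1)$ under $\rho$ and $\rho'$ are equal for $e\le D$. For $e>D$ both lie in $J$. Theorem~\ref{theo:conj} therefore allows us to replace $\rho$ by $\rho'$. The resulting action has at most $\dim E_L$ nonzero weights on the left and at most $\dim U+\dim E_R$ on the right. Both numbers are at most $n_0$.
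\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:main}(1)$]
Let $N$ be a positive multiple of $N_0$. The action $(L\,|\,R)$ of Proposition~\ref{prop:compress} is free, and its orbit space is diffeomorphic to $M_N$. It commutes with a subgroup $\SU(n-n_0)\times\SU(n-n_0)$ of $\SU(n)\times\SU(n)$, which therefore acts on $M_N$. Each of the two simple factors acts freely on $\SU(n)$, and its dimension is at least $4j^2-1>\dim H$. So neither factor acts trivially on $M_N$, and the kernel of the action is finite. Thus
\begin{equation}\label{eq:lower}
\ds(M_N)\ge2(n-n_0)^2-2.
\end{equation}
Since $n_0$ depends only on $j$, this exceeds $(2-\varepsilon)\dim\SU(n)$ for large $n$.
\end{proof}

\subsection{Transitive actions}
Uniqueness theorems of the following kind go back to Hsiang and Su \cite{HS}, Scheerer \cite{Sc} and Onishchik \cite{On}. We include a proof of the case that we use.

\begin{proposition}\label{prop:transitive}
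Let $n\ge11$ be odd, and let $S\subset A$ be compact simply connected Lie groups such that $Y=A/S$ is homotopy equivalent to $\SU(n)$. Then some simple factor of $A$ is isomorphic to $\SU(n)$ and acts simply transitively on $Y$.
\end{proposition}

\begin{proof}
Let $\omega_i\in H^{2i-1}(Y;\Z)$, $2\le i\le n$, be the standard exterior generators, and put $\omega_i=0$ for $i>n$. Recall that $Sq^2\omega_2=\omega_3$ modulo $2$, and that
\begin{equation}\label{eq:P1}
\St\omega_i=(i-1)\,\omega_{i+p-1}
\end{equation}
modulo an odd prime $p$. The same formulas hold in every $\SU(l)$. We also use the following fact:
\begin{equation}\label{eq:prime}
\text{for every $i\ge8$ there is a prime $p$ with $7\le p\le i$ and $p\nmid i+1$.}
\end{equation}
For $i\le12$ take $p=7$, and otherwise apply Bertrand's postulate.

Let $p\ge7$ be a prime. Then $A$ and $S$ have no $p$-torsion in cohomology (\cite{Bo}). Write $Q(\,\cdot\,)$ for the indecomposables of mod $p$ cohomology, and $Q_i$ for the part of degree $2i-1$. The even homotopy groups of $Y$ are finite, so $H^*(A;\Q)\to H^*(S;\Q)$ is onto. The spectral sequence of $S\to A\to Y$ over $\Z_{(p)}$ has a torsion free $E_2$-term, and hence it collapses. Since $\rank A=\rank S+n-1$, we obtain an exact sequence
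\begin{equation}\label{eq:Q}
0\to Q(Y)\to Q(A)\to Q(S)\to0
\end{equation}
compatible with $\St$. Moreover, $Q(A)$ and $Q(S)$ are direct sums over the simple factors.

Take $p$ from \eqref{eq:prime} with $i=n-1$. By \eqref{eq:Q}, $\omega_n$ has nonzero image in $Q(A_1)$ for some simple factor $A_1$ of $A$. By \eqref{eq:P1}, so does $\omega_{n-p+1}$. Thus $Q_i(A_1)\ne0$ for two different odd values of $i$, one of which is $n\ge11$. The list of exponents of the simple groups shows that $A_1=\SU(l)$ with $l\ge n$. Also $A_1\not\subset S$, since $\omega_n$ restricts to zero on $S$.

Let $S_1$ be the identity component of $A_1\cap S$. It is normal in $S$, hence a direct factor. Because $\pi_4(Y)=0$ and $\pi_3(Y)=\Z$, the map $\pi_3(S)\to\pi_3(A)$ is split injective. So if $S_1$ is nontrivial, then it is simple and $\pi_3(S_1)\to\pi_3(A_1)$ is an isomorphism. By Dynkin's computation of indices of representations \cite{Dy}, $S_1$ is then a standardly embedded $\SU(i)$ with $3\le i<l$, or a standardly embedded $\Sp(i)$ with $i\ge1$. We exclude both cases.

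Suppose that $S_1=\SU(i)$. If $i\le7$, put $p=7$ and $a=2$. Otherwise take $p$ from \eqref{eq:prime} and put $a=i+2-p$. In either case
\[
2\le a\le i<a+p-1\le l\qquad\text{and}\qquad p\nmid a-1.
\]
The map $Q_a(A_1)\to Q_a(S_1)$ is an isomorphism, so $\omega_a$ maps to zero in $Q(A_1)$. By \eqref{eq:P1}, so does $\omega_{a+p-1}$. Choose $\gamma\in Q_a(A)$ whose image in $Q(S)$ generates the summand $Q_a(S_1)$. Then $\St\gamma$ maps to zero in $Q(S)$, so it is a multiple of $\omega_{a+p-1}$ by \eqref{eq:Q}. But $\gamma$ has nonzero image in $Q(A_1)$, and hence so does $\St\gamma$. This is a contradiction.

Suppose that $S_1=\Sp(i)$. We use mod $2$ cohomology and the fibration $Y\to BS\to BA$. Let $\beta\in H^4(BA)$ be the transgression of $\omega_2$. Since $BA$ is $3$-connected, the kernel of $H^6(BA)\to H^6(BS)$ is spanned by the transgression of $\omega_3$, which is $Sq^2\beta$. The map $H^4(BA_1)\to H^4(BS_1)$ is an isomorphism, so $\beta$ vanishes on $BA_1$. Hence the whole kernel vanishes on $BA_1$. On the other hand, $H^4(BA)\to H^4(BS)$ is onto by the splitting on $\pi_3$. Choose $\gamma\in H^4(BA)$ which maps to the generator of the summand $H^4(BS_1)$. As $H^6(B\Sp(i))=0$, the class $Sq^2\gamma$ lies in the kernel. Its restriction to $BA_1$ is $Sq^2c_2=c_3\ne0$, a contradiction.

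Therefore $A_1\cap S$ is finite, and $l^2-1\le\dim Y=n^2-1$. It follows that $l=n$ and that $A_1\to Y$ is a covering. It is a diffeomorphism because $Y$ is simply connected.
\end{proof}

\begin{lemma}\label{lemm:reduce}
Let $n\ge11$ be odd. Suppose that a compact Lie group $G'$ acts effectively and transitively on a manifold $M'$ homotopy equivalent to $M_N$. Then $M'\cong\SU(n)/H'$ for a torus $H'$ whose centralizer $Z(H')$ in $\SU(n)$ satisfies $\dim G'\le\dim\SU(n)+\dim Z(H')$.
\end{lemma}

\begin{proof}
We may assume that $G'$ is connected. Since $M'$ is simply connected, the semisimple part of $G'$ is transitive (see \cite{On}). Let $A$ be its universal cover and write $M'=A/S'$. Then $S'$ is connected, and $\pi_1(S')\cong\pi_2(M')\cong\Z^{j+1}$ is torsion free. So the commutator subgroup $S$ of $S'$ is simply connected. The principal torus bundle $A/S\to M'$ is the $2$-connected cover of $M'$, and hence $A/S$ is homotopy equivalent to $\SU(n)$.

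By Proposition~\ref{prop:transitive}, a factor $A_1\cong\SU(n)$ of $A$ is simply transitive on $A/S$. Thus $M'=A_1/H'$, where $H'=A_1\cap S'\cong S'/S$ is a torus. The connected normal subgroup of $G'$ complementary to $A_1$ acts effectively and commutes with $A_1$. So it embeds in $N_{A_1}(H')/H'$, whose dimension is at most $\dim Z(H')$.
\end{proof}

\subsection{Multiplicities of weights}
Put $n_1=n_0+2j$ and $b=2m+6400\,n_1$.

\begin{proposition}\label{prop:mult}
Let $\lambda'\colon H'\to\SU(n)$ be an embedding of a torus such that $\SU(n)/\lambda'(H')$ and $M_N$ have isomorphic integral cohomology rings. Then every weight of $\lambda'$ on $\C^n$ has multiplicity at most $4b$.
\end{proposition}

\begin{proof}
The second cohomology group of each quotient is the weight lattice of the torus, so we may identify $H'$ with $H$. Let $c_i,\psi_i$ be the Chern classes and power sums of $\lambda_N$, and $c_i',\psi_i'$ those of $\lambda'$. In the spectral sequence of $\SU(n)\to M_N\to BH$, the generator $\omega_i$ transgresses to $\pm c_i$, and products of generators have degree at least $8$. Hence the kernel of
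\[
\Z[z,y_1,\dots,y_j]\to H^*(M_N;\Z)
\]
agrees with the ideal $(c_2,c_3,c_4)$ in polynomial degrees at most $4$. The same holds for $\lambda'$, so $(c_2,c_3,c_4)=(c_2',c_3',c_4')$.

We have $\psi_2=-2c_2$, $\psi_3=3c_3$ and $\psi_4=2c_2^2-4c_4$, and likewise for $\lambda'$. In degree $2$ we get $c_2'=\pm c_2$. Both $\psi_2$ and $\psi_2'$ are positive definite, so $\psi_2'=\psi_2$. By construction $c_3=0$, and so $c_3'\in(c_2)$. In degree $4$, the classes $c_4$ and $c_4'$ therefore generate the same cyclic group modulo $(c_2)$. It follows that, over $\Q$,
\begin{equation}\label{eq:psi4}
\psi_4'\equiv\pm\psi_4\pmod{\psi_2}.
\end{equation}

The only weights of $\lambda_N$ involving $z$ are $\pm z$. So, with $y=(y_1,\dots,y_j)$,
\[
\psi_2=2z^2+q(y),\qquad\psi_4=2z^4+f(y),
\]
where $q$ is positive definite and $f\ge0$. The weights of $\lambda'$ are integral and have sum zero. Hence $\psi_2'=\psi_2$ implies that exactly two of them involve $z$, and that these are $z+\alpha(y)$ and $-z+\alpha(y)$ for a linear form $\alpha$.

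Let $\Pi$ be a hyperplane in the $y$-space $\R^j$ on which $\alpha$ vanishes. For $y\in\Pi$ we have $\psi_4'=2z^4+f'(y)$ with $f'\ge0$. Substituting $z^2=-q/2$ in \eqref{eq:psi4} gives
\[
\tfrac12q^2+f'=\pm\bigl(\tfrac12q^2+f\bigr)\qquad\text{on }\Pi.
\]
By positivity the sign is $+$, and so $f'=f$ on $\Pi$.

Restrict the $n$ weights of $\lambda_N$ and of $\lambda'$ to $\{0\}\times\Pi$, divide them by $N$, and regard them as vectors of $\Pi$ through the standard inner product of $\R^j$. We obtain two lists $\mathcal V$ and $\mathcal V'$ of $n$ vectors, with the same second and fourth moments. Thus every even polynomial of degree at most $4$ has the same sum over both lists.

Let $e=(e_1,\dots,e_j)$ be a unit normal vector of $\Pi$. For each $i$, the list $\mathcal V$ contains $2m$ vectors which are, up to sign, the projection of the $i$-th coordinate vector. Their squared length is $1-e_i^2$. The remaining $n-2jm<n_1$ vectors have length at most $9$. Consequently
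\[
\sum_{v\in\mathcal V'}(|v|^2-1)^2\le2m\sum_{i=1}^je_i^4+80^2n_1\le b,
\qquad
\sum_{v\in\mathcal V'}(v\cdot\xi)^2\le2m+81n_1\le b
\]
for every unit vector $\xi\in\Pi$. Suppose that a vector $v_0$ occurs $\mu$ times in $\mathcal V'$. If $|v_0|^2\le1/2$, then the first inequality gives $\mu\le4b$. Otherwise the second one, with $\xi=v_0/|v_0|$, gives $\mu\le2b$. Equal weights give equal vectors, so the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}(2)}
Choose $j\ge2$ with $j>4/\varepsilon$ and put $k=j+1$. Let $n\ge n_1$ be odd, and let $N$ be a positive multiple of $N_0$. Let $G'$ and $H'$ be as in Lemma~\ref{lemm:reduce}, and let $\mu_1,\mu_2,\dots$ be the multiplicities of the weights of $H'$ on $\C^n$. By Proposition~\ref{prop:mult},
\[
\dim Z(H')=\sum_i\mu_i^2-1<4bn.
\]
Since $2m\le n/j$, we conclude that
\begin{equation}\label{eq:upper}
\hs(M')\le\Bigl(1+\frac4j\Bigr)n^2+25600\,n_1n
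\end{equation}
for every homogeneous space $M'$ homotopy equivalent to $M_N$. As $n_1$ depends only on $j$, this is less than $(1+\varepsilon)\dim\SU(n)$ for large $n$.

Finally, $c_2(\lambda_N)$ generates the kernel of $\Sym^2H^2(M_N;\Z)\to H^4(M_N;\Z)$. The absolute value of its discriminant is thus a homotopy invariant, and it tends to infinity with $N$. So the $M_N$ with $N_0\mid N$ represent infinitely many homotopy types. This completes the proof of Theorem~\ref{theo:main}. \qed

\begin{remark}
For $j=5$ the leading terms of \eqref{eq:lower} and \eqref{eq:upper} are $2n^2$ and $\frac95n^2$. This gives the counterexamples with $\dim H=6$ mentioned in the introduction. The parity of $n$ enters only through Proposition~\ref{prop:transitive}.
\end{remark}

\section{A small example}\label{sect:small}

The manifolds $M_N$ have very large dimension. We close with a small space on which a non-transitive group is larger than $G\times N_G(H)/H$.

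Let $G=\Spin(10)$, and let $H=\Spin(7)\subset\Spin(9)$ be the stabilizer of a unit spinor in $\R^{16}$. As a representation of $H$, the space $\R^{10}$ is the sum of the real spin representation $\R^8$ and a trivial plane. So $\dim N_G(H)/H=1$, and the right end of \eqref{eq:chain} is $46$. We show that $\ds(G/H)\ge47$.

The $24$-manifold $G/H$ is the sphere bundle of the rank $16$ vector bundle $\xi=\Spin(10)\times_{\Spin(9)}\R^{16}$ over $S^9$. Such bundles are classified by $\pi_9(BO)=\Z/2$. Let $\gamma$ be a half-spin bundle of rank $8$ over $S^8$. It is $\Spin(9)$-equivariant and generates $\pi_8(BO)$. Let $\eta\colon\C^2\to\R^3$ be the quadratic Hopf map, and define
\[
\phi\colon S^9\subset\C^2\times\R^6\longrightarrow S^8\subset\R^3\times\R^6,\qquad \phi(u,x)=\frac{(\eta(u),x)}{|(\eta(u),x)|}.
\]
This is the sixth suspension of the Hopf map, so $\phi^*\gamma$ represents the nonzero element of $\pi_9(BO)$. Hence $\xi\cong\xi_0\oplus\R^8$, where $\xi_0$ is either $\phi^*\gamma$ or trivial.

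The map $\phi$ is equivariant for $S^1\times\SU(2)\times\Spin(6)$, which acts on $S^8$ through $\Spin(3)\times\Spin(6)\to\Spin(9)$. So in both cases this group acts on $\xi_0$. Letting $\SO(8)$ act on the trivial summand, we obtain an almost effective action on $G/H$ of a group of dimension $1+3+15+28=47$. It is not transitive, since it preserves the function $|u|$ on the base.

\end{document}
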